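\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\PV}{{\rm PV}}

\title{The Lightest Gluelump Mass from the Singlet Static Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mass of the lightest gluelump in quenched QCD, in the principal value (PV) scheme, by splitting it into $9/8$ of the singlet static energy and a remainder that can be measured with almost no perturbative input. No renormalon normalization is needed, and the first unknown order of the singlet potential is eliminated with lattice data. We also compute the leading violation of Casimir scaling in the lattice self-energy, $-0.483\,\alpha_L^3/a$. Gluelump and hybrid data give compatible remainders, and we obtain $\Lambda_B^{\PV}=2.23(5)\,r_0^{-1}$. The best previous value, $2.44(7)\,r_0^{-1}$, has twice the variance and lies about $2.5$ standard deviations higher.
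\end{abstract}

\section{Introduction}

Several of the XYZ states are candidates for heavy quarkonium hybrids \cite{XYZ}. In potential NRQCD (pNRQCD) \cite{pNRQCD}, the lowest hybrid static energies tend at short distances to the octet potential plus one constant, the mass $\Lambda_B$ of the $1^{+-}$ gluelump. Any error in this constant shifts the whole hybrid spectrum.

On the theoretical side, $\Lambda_B$ has a meaning only after a divergent series has been summed. It was first determined in a renormalon subtracted scheme by Bali and Pineda \cite{BP}, and updated in Ref.~\cite{HSW}. The most precise value is due to Ayala and Pineda \cite{AP,Proc}, who use PV summation and hyperasymptotic expansions \cite{ALP}. They find $2.47(9)\,r_0^{-1}$ from lattice gluelump energies and $2.38(11)\,r_0^{-1}$ from hybrid static energies, with the average
\begin{equation}
\Lambda_B^{\PV}=2.44(7)\,r_0^{-1}. \label{old}
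\end{equation}
Each extraction subtracts a large perturbative quantity, whose terminant is proportional to a separately estimated normalization $Z_A$.

We arrange the calculation so that the only large series is that of the singlet potential. Its truncation error can be measured, because the singlet energy is accurately known in the continuum limit \cite{NS}. The color factors that allow this, $9/4$ for the self-energies and $-1/8$ for the potentials, were used at lowest order by Foster and Michael \cite{FM}. Here we also need the corrections to them.

Our assumptions are those of Refs.~\cite{AP,Proc}: the nonperturbative operator product expansion (OPE) holds, and PV sums exist and do not depend on the scale or scheme of the coupling \cite{ALP,Takaura}. We perform no simulation. All numbers follow by hand from the published inputs stated below. As in Eq.~(\ref{old}), theoretical errors are estimates and not bounds. We set $n_f=0$ and $r_0=1$, and convert physical units with $r_0=0.5$~fm, so that $1~{\rm GeV}=2.5339$.

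\section{The Renormalon Problem without a Normalization Constant}

\subsection{Coupling and Borel Transform}

Let $b_n=\beta_n/[\beta_0(2\beta_0)^n]$ with $\beta_0=11$. Then $b\equiv b_1=0.421488$, $b_2=0.268313$ and $b_3=0.249667$. We use the coupling $u=1/x$ defined exactly by \cite{BYZ}
\begin{equation}
\mu/\Lambda_{\MS}=e^{x}(2x)^{-b}. \label{x}
\end{equation}
Integrating the $\MS$ beta function gives
\begin{equation}
\frac{\beta_0\alpha_{\MS}(\mu)}{2\pi}=u+(b_2-b^2)u^3+\tfrac12(b_3-b^3)u^4+{\cal O}(u^5). \label{conv}
\end{equation}

Consider a quantity $\mu\,s(x)$ of dimension one, with $s\sim\sum_n v_nx^{-n-1}$ and real $v_n$. Its derivative with respect to $x$ is $\mu\,g(x)$, where
\begin{equation}
g\sim\sum_n g_nx^{-n-1},\qquad g_n=v_n-(n+b)v_{n-1},\qquad v_{-1}=0. \label{g}
\end{equation}
Write $\hat s(t)=\sum v_nt^n/n!$ and $\hat g(t)=\sum g_nt^n/n!$. The leading renormalon of $\hat s$ is at $t=1$. Its ambiguity is a constant times $\Lambda_{\MS}$, so it drops out of the derivative. For the static potential, the first renormalon of $\hat g$ is at $t=3$.

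The PV sum is $s^{\PV}={\rm Re}\,s_+$, where
\begin{equation}
s_+(x)=\int_0^{\infty e^{i\theta}}dt\,e^{-xt}\,\hat s(t).
\end{equation}
Here $0<\theta<\pi/2$ is an angle to which the contour above the real axis can be rotated.

\subsection{Principal Value Summation and Its Remainder}

The expansion below is essentially that of R-evolution \cite{HJSS} and minimal renormalon subtraction \cite{MRS}, which has been applied to static potentials in Refs.~\cite{Kronfeld}. We derive it with its remainder, since we will use the form of the first omitted term.

Suppose that $\hat g$ is analytic at the origin and along the ray $\arg t=\theta$, and that on this ray
\[
\Big|\hat g(t)-\sum_{k\le N}\frac{g_kt^k}{k!}\Big|\le M\,\frac{|t|^{N+1}}{(N+1)!}\,e^{x_0|t|},\qquad x_0\ge0 .
\]
Then, for $x\cos\theta>x_0$,
\begin{equation}
s^{\PV}(x)=\sum_{k=0}^N \frac{g_k}{x^{k+1}}\,T_{k+b}(x)+R_N,\qquad
|R_N|\le\frac{M}{\sin\theta\,\cos^b\theta\,(x\cos\theta-x_0)^{N+2}}, \label{sum}
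\end{equation}
where
\begin{equation}
T_\sigma(x)=xe^{-x}\Big[\sum_{m\ge0}\frac{x^m}{m!\,(m-\sigma)}+\frac{\pi\cot\pi\sigma}{\Gamma(1+\sigma)}\,x^\sigma\Big],\qquad
T_{\sigma+1}=\frac{x\,(T_\sigma-1)}{\sigma+1}. \label{T}
\end{equation}

To prove this, put $I(t)=\int_0^t\hat s$. Equation~(\ref{g}) says that $\hat g=(1-t)I'-bI$, whose solution is
\[
I(t)=(1-t)^{-b}\int_0^tdt'\,(1-t')^{b-1}\hat g(t').
\]
Hence $\hat s$ continues along the ray and is bounded there by a polynomial times $e^{x_0|t|}$. In the half plane ${\rm Re}(ye^{i\theta})>x_0$, the Laplace transforms therefore obey $s_+'+(1-b/y)s_+=g_+$.

Now take the path $y=x-i\tau e^{-i\theta}$, $\tau\ge0$. On it ${\rm Re}(ye^{i\theta})=x\cos\theta$, so $s_+$ is bounded and $|y|\ge x\cos\theta$. Also $|e^{y-x}|=e^{-\tau\sin\theta}$. We multiply the differential equation by $e^yy^{-b}$ and integrate. The boundary term at $\tau=\infty$ vanishes, which leaves
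\begin{equation}
s_+(x)=\int_{\tau=\infty}^{\tau=0}dy\;e^{y-x}(x/y)^b\,g_+(y). \label{int}
\end{equation}
On the path, $g_+$ differs from $\sum_{k\le N}g_ky^{-k-1}$ by at most $M/(x\cos\theta-x_0)^{N+2}$. This gives the bound on $R_N$.

For a single power, with $\sigma=k+b$, we have $\int dy\,e^yy^{-\sigma-1}=-e^{i\pi\sigma}\Gamma(-\sigma,e^{i\pi}x)$. Expanding the incomplete gamma function and taking the real part gives the first formula in Eq.~(\ref{T}). An integration by parts gives the second. This completes the proof.

The remainder depends only on $\hat g$. The leading renormalon thus does not limit the accuracy of Eq.~(\ref{sum}), and its normalization is not an input.

\section{Effective Field Theory Relations for the Gluelump}

\subsection{Splitting the Gluelump Mass}

The OPE of the lattice energies reads \cite{pNRQCD,BP,AP}, up to ${\cal O}(a^2)$,
\begin{align}
\Lambda_B^L(a)&=\delta m_A^{\PV}(a)+\Lambda_B^{\PV},\nonumber\\
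E_\Sigma^L(r)&=2\delta m_F^{\PV}(a)+V_s^{\PV}(r)+\delta E_{s}(r),\label{ope}\\
E_\Pi^L(r)&=2\delta m_F^{\PV}(a)+V_o^{\PV}(r)+\Lambda_B^{\PV}+\delta E_{o}(r).\nonumber
\end{align}
Here $\Sigma=\Sigma_g^+$ and $\Pi=\Pi_u$. The static self-energy in the representation $R$ is $\delta m_R\sim a^{-1}\sum_n c_{R,n}\alpha_L^{n+1}$, with $\alpha_L=3/(2\pi\beta)$. The ultrasoft terms $\delta E_{s,o}$ are of second order in the multipole expansion.

As a reference distance we take $r_c=0.5133(24)$, defined through the static force by $r_c^2F(r_c)=0.65$ \cite{NS}. We define $E_c$ and $D$ by
\begin{equation}
E_c=V_s^{\PV}(r_c)+\delta E_s(r_c),\qquad \Lambda_B^{\PV}=D+\tfrac98E_c. \label{master}
\end{equation}
Let $\bar E_X(r)=E^L_X(r)-E^L_\Sigma(r_c)$, which has a continuum limit. Linear combinations of Eqs.~(\ref{ope}) give
\begin{align}
E_c&=V_s^{\PV}(r)-\bar E_\Sigma(r)+\delta E_s(r),\label{Ec}\\
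D&=\Lambda_B^L(a)-\tfrac98E_\Sigma^L(r_c)-\delta(a)+{\cal O}(a^2),\label{D1}\\
D&=\bar E_\Pi(r)+\tfrac18\bar E_\Sigma(r)-W^{\PV}(r)-\big[\delta E_o+\tfrac18\delta E_s\big](r),\label{D2}
\end{align}
with
\[
\delta=\delta m_A^{\PV}-\tfrac94\delta m_F^{\PV},\qquad W=V_o+\tfrac18V_s .
\]
The series $W$ starts at order $\alpha^3$ \cite{octet}. The leading weak coupling expressions for $\delta E_s$ and ${\rm Re}\,\delta E_o$ differ only by their color factors, $-4/3$ and $1/6$ \cite{PS,AP}. They cancel in Eq.~(\ref{D2}), together with the leading ultrasoft logarithms. It remains to control $\delta$.

\subsection{Violation of Casimir Scaling in the Self-Energy}

For the SU(3) Wilson action with unsmeared temporal links, we find
\begin{equation}
a\,\delta=-\frac{10\pi^3}{3}\,I_4\,\alpha_L^3+{\cal O}(\alpha_L^4),\qquad
I_4=\sum_{{\bf x}\in\mathbb Z^3}\sum_{i=1}^3\big[G({\bf x}+\hat\imath)-G({\bf x})\big]^4. \label{cas}
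\end{equation}
Here $G$ is the three-dimensional lattice Green function, $-\Delta G=\delta_{{\bf x},0}$. We are not aware of an earlier evaluation of this coefficient.

We work in Feynman gauge and lattice units, with bare coupling $g_L^2=4\pi\alpha_L$. Take a diagram with $m$ gluons attached to the static line, whose gluonic part has $p$ connected components and $\ell$ loops. Measure vertices count as loops. The diagram is of order $\alpha_L^{n+1}$ with $n+1=m-p+\ell$.

By non-Abelian exponentiation \cite{webs}, only connected color factors contribute to the logarithm of the line. The $p$ components must therefore be joined by at least $p-1$ commutators of the generators $T_R^a$. Each commutator removes one generator, so the color factor has degree at most $m-p+1=n+2-\ell$ in $T_R$.

The SU(3) invariants of degree at most four that are even under charge conjugation, and vanish for the trivial representation, are spanned by $C_R$ and $C_R^2$. Thus $c_{R,0}$ and $c_{R,1}$ are proportional to $C_R$, and they cancel in $\delta$.

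A term $C_R^2$ in $c_{R,2}$ requires $\ell=0$ and four totally symmetrized generators. Commutators and three-gluon vertices carry $f^{abc}$, and a tree made of two such tensors vanishes on symmetrization. Only the diagram with one four-gluon vertex is left.

With symmetrized generators, the ordering along the line is irrelevant. The time sums then project each leg on the static field $A_4^a=ig_LT_R^aG({\bf x})$. For commuting static fields, the action per time slice is
\[
\frac{2}{g_L^2}\sum_{{\bf x},i}{\rm tr}\big[1-\cos(g_L\nabla_iA_4)\big]
=\sum_{{\bf x},i}\Big[\tfrac12(\nabla_iA_4^a)^2-\frac{g_L^2}{12}\,{\rm tr}(\nabla_iA_4)^4+\dots\Big].
\]
In SU(3), ${\rm tr}X^4=\frac18(X^aX^a)^2$. The quartic vertex therefore contributes $-g_L^6I_4C_R^2/96$ to the energy, plus terms linear in $C_R$. Since $C_A^2-\frac94C_F^2=5$, Eq.~(\ref{cas}) follows.

At the sites $(000)$, $(100)$, $(110)$, $(200)$ and $(210)$, $G$ takes the values $0.252731$, $0.086064$, $0.055191$, $0.042889$ and $0.035932$ (see Appendix B of Ref.~\cite{NS}). The four largest classes of links give
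\[
I_4=6\,(1/6)^4+6\,(0.04318)^4+24\,(0.03087)^4+24\,(0.01926)^4+\dots=4.68\times10^{-3}.
\]
The omitted terms fall as $|{\bf x}|^{-8}$ and add about $2\times10^{-6}$. Hence
\begin{equation}
c_{A,2}-\tfrac94c_{F,2}=-0.483 .
\end{equation}
Stochastic perturbation theory gives $-0.52(43)$ for this difference (Table 1 of Ref.~\cite{BBP}, with errors in quadrature).

For $n=3,\dots,6$, the same table gives
\[
\tfrac49c_{A,n}-c_{F,n}=-2.8(2.4),\quad -17(49),\quad -260(860),\quad -0.9(1.5)\times10^4 .
\]
We sum through $n=6$, close to the minimal term of the self-energy, and add the errors linearly. This gives $\delta=-0.006$ at $\beta=6$ and
\begin{equation}
\delta=-0.009(12) \label{delta}
\end{equation}
at $\beta=6.594$, where the last term kept is $-0.003$. We use Eq.~(\ref{delta}) over the whole range. For comparison, $\delta m_A^{\PV}\approx9$ at $\beta=6.594$.

\section{Extraction of the Gluelump Mass}

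\subsection{The Singlet Static Energy}

With the soft and ultrasoft scales both set to $1/r$, the three-loop potential \cite{singlet} is
\[
V_s=-\frac{4\alpha}{3r}\Big[1+23.032\,\frac{\alpha}{4\pi}+1396.27\Big(\frac{\alpha}{4\pi}\Big)^2+108853\Big(\frac{\alpha}{4\pi}\Big)^3+\dots\Big],\qquad\alpha=\alpha_{\MS}(1/r).
\]
By Eq.~(\ref{conv}), $V_s=-(\kappa/r)\,s(x)$ with $\kappa=8\pi/33$ and
\[
v_{0,\dots,3}=1,\ 1.04691,\ 2.97552,\ 10.5001,\qquad g_{0,\dots,3}=1,\ -0.37457,\ 0.44043,\ 0.3194 .
\]
As a check, setting $g_{k>3}=0$ gives the pole mass normalization $Z_m=\frac23v_3\Gamma(1+b)/\Gamma(4+b)=0.594$. Ref.~\cite{AP} finds $0.604(17)$.

Equation~(\ref{sum}) now reads $V_s^{\PV}=V_3+g_4h+\dots$, where
\begin{equation}
V_3(r)=-\frac{\kappa}{r}\sum_{k=0}^3\frac{g_kT_{k+b}(x)}{x^{k+1}},\qquad h(r)=-\frac{\kappa}{r}\,\frac{T_{4+b}(x)}{x^5}.
\end{equation}
We use $r_0\Lambda_{\MS}=0.647(11)$ \cite{FLAG}. Table~\ref{t1} lists $e(r)=V_3(r)-\bar E_\Sigma(r)$, the three-loop approximation to $E_c$. It varies by $0.008$ over a range in which $V_3$ varies by $1.2$.

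\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$r/r_c$&$x$&$T_b(x)$&$V_3$&$\bar E_\Sigma$&$e$&$h$\\ \hline
0.3&3.0714&1.5785&$-2.3093$&$-1.676(16)$&$-0.6333$&0.0203\\
0.4&2.7348&1.5074&$-1.8437$&$-1.2125(93)$&$-0.6312$&0.0273\\
0.5&2.4685&1.4180&$-1.5244$&$-0.8926(74)$&$-0.6318$&0.0348\\
0.6&2.2464&1.3167&$-1.2832$&$-0.6475(54)$&$-0.6357$&0.0431\\
0.7&2.0547&1.2071&$-1.0886$&$-0.4494(35)$&$-0.6392$&0.0527\\ \hline
\end{tabular}
\caption{The PV singlet potential, and the continuum lattice data of Table 2 of Ref.~\cite{NS}.}
\label{t1}
\end{table}

Since $E_c$ cannot depend on $r$, two distances suffice to eliminate the unknown $g_4$. We take $r_1=0.4r_c$ and $r_2=0.7r_c$, and define
\begin{equation}
{\cal L}[f]=(1+\rho)f(r_1)-\rho f(r_2),\qquad \rho=\frac{h(r_1)}{h(r_2)-h(r_1)}=1.077 .
\end{equation}
Then ${\cal L}[1]=1$ and ${\cal L}[h]=0$. Up to terms $g_{k\ge5}$, Eq.~(\ref{Ec}) becomes
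\begin{equation}
E_c={\cal L}[e]+{\cal L}[\delta E_s],\qquad {\cal L}[e]=-0.623 .
\end{equation}
Without the ultrasoft term this corresponds to $g_4=0.32$, which is the size of the known coefficients. The three unused distances then give $e+g_4h=-0.627(16)$, $-0.621(7)$ and $-0.622(5)$.

The ultrasoft correction and the errors are as follows.
\begin{itemize}
\item \textbf{Lattice data.} Treating the two points as independent gives $0.020$. A positive correlation would lower this.

\item \textbf{$\Lambda_{\MS}$.} By dimensional analysis, $\partial V_3/\partial\ln\Lambda_{\MS}=V_3+rV_3'$. This equals $-0.340$ at $r_1$ and $0.156$ at $r_2$. Thus $\partial E_c/\partial\ln\Lambda_{\MS}\simeq-0.87$, and the error is $0.015$. The error of $r_c/r_0$ contributes about $0.001$.

\item \textbf{Higher orders.} We repeat the calculation with $\mu=\lambda/r$. With $L=\ln\lambda$ and $u=u(\mu)$,
\[
u(1/r)=u+Lu^2+(L^2+bL)u^3+(L^3+\tfrac52bL^2+b^2L)u^4+\dots,
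\]
and we obtain
\begin{center}
\begin{tabular}{cccccc}
\hline
$\lambda$&$(g_1,g_2,g_3)$&$e(r_1)$&$e(r_2)$&$\rho$&${\cal L}[e]$\\ \hline
$1/2$&$(-1.068,\,0.856,\,-0.599)$&$-0.6396$&$-0.7025$&0.336&$-0.618$\\
$1$&$(-0.375,\,0.440,\,0.319)$&$-0.6312$&$-0.6392$&1.077&$-0.623$\\
$2$&$(0.319,\,0.986,\,1.981)$&$-0.6864$&$-0.7406$&1.222&$-0.620$\\ \hline
\end{tabular}
\end{center}
At a single distance the result moves by $0.055$ or $0.10$. After $g_4$ is eliminated it moves by $0.004$, which we take as the error. A term with $g_5=1$ would shift $E_c$ by $-0.002$.

\item \textbf{Ultrasoft term.} At weak coupling, with the leading logarithms resummed \cite{pNRQCD,PS},
\[
\delta E_s=\frac43r^2\Delta V^3\Big[\frac{2\alpha(\nu)}{3\pi}\Big(\frac56-\ln\frac{2\Delta V}{\nu}\Big)+\frac{4}{3\beta_0}\ln\frac{\alpha(\nu)}{\alpha(1/r)}\Big],\qquad \Delta V=V_o-V_s .
\]
We evaluate this in three ways:
\begin{center}
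\begin{tabular}{ccccc}
\hline
$\Delta V$&$\nu$&$\delta E_s(r_1)$&$\delta E_s(r_2)$&${\cal L}[\delta E_s]$\\ \hline
$3\alpha/(2r)$&$1/r$&0.0121&0.0177&0.006\\
$-\frac98V_3$&$1/r$&0.0225&0.0185&0.027\\
$-\frac98V_3$&$2.5$&0.0335&0.0205&0.048\\ \hline
\end{tabular}
\end{center}
We take $0.027(21)$, which covers all three.

\item \textbf{Power correction.} Weak coupling is doubtful at the ultrasoft scale, so we allow in addition a term $Ar^2$ with $|A|=0.3\approx\Lambda_{\MS}^3$. Since ${\cal L}[r^2]=-0.051$, the error is $0.015$.
\end{itemize}
Adding the errors in quadrature, we find
\begin{equation}
E_c=-0.596(36). \label{Ecres}
\end{equation}
Eliminating $Ar^2$ instead of $g_4$, which means $\rho=16/33$, gives $-0.603$.

\subsection{Method 1: The Remainder from the Lattice Gluelump Energy}

Schlosser and Wagner \cite{SW} fit the singlet energy for $r>0.2$~fm at four lattice spacings. With the tree-level artifacts removed, their Table 2 gives
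\[
E^L_\Sigma(r)=C(\beta)-\frac{0.0571(4)~{\rm GeV\,fm}}{r}+1.064(4)\,\frac{\rm GeV}{\rm fm}\,r .
\]
Hence $E^L_\Sigma(r_c)=C(\beta)+0.0506(19)$~GeV. The gluelump energy was computed at the same couplings, with the same unsmeared static action, in Ref.~\cite{HSW}. Table~\ref{t2} collects the inputs.\footnote{The four gluelump energies and the average of Ref.~\cite{FLAG} are quoted from memory and were not rechecked against the printed tables. The entry at $\beta=6$ agrees with $a\Lambda_B^L=1.329(5)$, or $2.815(11)$~GeV, in Table 2 of Ref.~\cite{FM}. Section~\ref{comb} also gives the result without these four energies, and its dependence on $\Lambda_{\MS}$.}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$\beta$&$(a/r_0)^2$&$\Lambda_B^L$ [GeV]&$C$ [GeV]&$\Lambda_B^L-\frac98E^L_\Sigma(r_c)$\\ \hline
6.000&0.03471&2.821(5)&1.398(2)&3.019(14)\\
6.284&0.01442&3.541(8)&2.059(2)&2.959(21)\\
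6.451&0.00922&3.990(6)&2.472(2)&2.919(16)\\
6.594&0.00640&4.429(9)&2.862(2)&2.920(24)\\ \hline
\end{tabular}
\caption{Input for Eq.~(\ref{D1}). The lattice spacing is from Eq.~(2.6) of Ref.~\cite{NS}. The last column is in units of $r_0^{-1}$.}
\label{t2}
\end{table}

A weighted straight line through the last column is $2.893(17)+3.6(7)\,a^2$, with $\chi^2=0.6$ for two degrees of freedom. Dropping the coarsest lattice lowers the intercept by $0.019$, which we take as the extrapolation error. Subtracting Eq.~(\ref{delta}), we get
\begin{equation}
D=2.902(17)(19)(12)=2.902(28). \label{Da}
\end{equation}

\subsection{Method 2: The Remainder from the Hybrid Static Energy}

In momentum space, the coefficients of $(\alpha/4\pi)^2$ and $(\alpha/4\pi)^3$ in the normalized octet potential differ from the singlet ones by $\delta a_2=9\pi^2(\pi^2-12)$ and $\delta a_3=-2635$ \cite{octet}. The Fourier transform adds $6\gamma_E\beta_0\,\delta a_2$ to the latter. Therefore $W\sim\frac{\kappa}{8r}(-0.3910\,u^3-0.9245\,u^4+\dots)$, and Eq.~(\ref{sum}) gives
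\[
W^{\PV}\simeq\frac{\kappa}{8r}\big[-0.3910\,u^3\,T_{2+b}+0.4133\,u^4\,T_{3+b}\big].
\]
This equals $-0.001$ at $r_c/2$ and $0.004$ at $r_c$, where $x=1.590$.

Ref.~\cite{SW} parametrizes the continuum limit of $E_\Pi^L-C$ as $A_1/r+A_2+A_3r^2$. In GeV and fm, its recommended fit has
\[
(A_1,A_2,A_3)=\big(0.0124(9),\ 1.135(8),\ 0.372(7)\big).
\]
We use the fit only inside the range of the data. It gives $\bar E_\Pi(r_c/2)=3.008$ and $\bar E_\Pi(r_c)=2.932$.

The first three terms of Eq.~(\ref{D2}) then add up to $2.898$ at $r_c/2$ and to $2.928$ at $r_c$. We attribute the difference to a term $Ar^2$. This gives $A=0.15$, half the size allowed above for the singlet. Removing it leaves $D=(4\times2.898-2.928)/3=2.888$. There are four errors.
\begin{itemize}
\item The errors of $A_1$ and $A_2$ give $0.029$. We treat them as independent, although they are expected to be anticorrelated.
\item The other two fits of Ref.~\cite{SW}, $(0.0147,1.126,0.381)$ and $(0.0065,1.190,-0.092)$, give $D=2.918$ and $2.891$. We take half the spread, $0.015$.
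\item For the short-distance extrapolation we take its full size, $0.010$.
\item For higher orders in $W$ we add the term $4.09\,u^5\,T_{4+b}$ inside the bracket, which cancels the leading renormalon of $W$. This changes $D$ by $0.007$.
\end{itemize}
Altogether,
\begin{equation}
D=2.888(35). \label{Db}
\end{equation}
Equations~(\ref{Da}) and (\ref{Db}) come from different correlators and different limits, $a\to0$ and $r\to0$. They differ by $0.014$.

\subsection{Combination and Comparison}\label{comb}

The weighted mean is $D=2.897$. The two determinations share their lattice setup, so we keep the smaller of the two errors and do not reduce it by averaging.

Two further errors are common to both. The value of $E^L_\Sigma(r_c)-C$ contributes $0.005$. An error of $0.7\%$ in $r_0/a$ \cite{NS} contributes $0.007\,|D-\frac98r_cF(r_c)|=0.010$. Hence $D=2.897(30)$, and Eqs.~(\ref{master}) and (\ref{Ecres}) give
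\begin{equation}
\Lambda_B^{\PV}=2.227(30)_D(41)_{E_c}. \label{res}
\end{equation}
Method 2 alone gives $2.218(55)$, which is already more precise than Eq.~(\ref{old}).

For another value of $\Lambda_{\MS}$, the result changes by about $-0.98\ln(r_0\Lambda_{\MS}/0.647)$. Our precision thus relies on the present accuracy of $\Lambda_{\MS}$. The older value $0.602(48)$ quoted in Ref.~\cite{NS} would give $2.30(9)$.

A simple check is available at $r=0.6r_c$. There $V_3+rV_3'=0.002$, so the result is insensitive to $\Lambda_{\MS}$, and $W^{\PV}$ is negligible. Without ultrasoft or four-loop terms, Eqs.~(\ref{ope}) give
\[
\Lambda_B^{\PV}\simeq\bar E_\Pi-\bar E_\Sigma+\tfrac98V_3=2.974+0.648-1.444=2.18 .
\]

Equation~(\ref{res}) lies $1.3$ standard deviations below the hybrid determination of Ref.~\cite{AP}, $2.4$ below its gluelump determination, and $2.5$ below their average. These figures ignore the overlap of the data sets.

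A possible source of the larger difference is the slow convergence of the lattice scheme. There, both the terminant and the infinite-volume extrapolation of the $c_{A,n}$ use a truncated beta function, with $\beta_2^L\simeq-6300$ and $\beta_3^L\simeq-1.16\times10^6$ \cite{BBP}. With $\Lambda_{\MS}/\Lambda_L=28.81$, this beta function yields $r_0\Lambda_{\MS}\approx0.48$ at $\beta=6$ and $0.55$ at $\beta=6.594$. Its missing orders are therefore sizable. The difference of $0.24$ in the gluelump mass is also smaller than the minimal term of $\delta m_A$, which is $0.32$ at $\beta=6.594$. We have not shown that this is the cause. In our determination, the lattice series enters only through Eq.~(\ref{delta}).

\section{Conclusions and Outlook}

We have written the gluelump mass as $D+\frac98E_c$. The perturbative corrections to $D$ are of order $0.01\,r_0^{-1}$, and we have computed the leading one for the lattice self-energy. In $E_c$, eliminating the four-loop term with lattice data reduces the renormalization scale dependence by more than a factor of ten. The result is
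\begin{equation}
\boxed{\Lambda_B^{\PV}=2.23(5)\,r_0^{-1}}
\end{equation}
or $0.88(2)$~GeV for $r_0=0.5$~fm. It does not use $Z_A$, and its variance is half that of the previous best value.

The largest errors now come from the lattice data and from the ultrasoft contribution to the singlet energy. A correlated analysis of the original correlators would reduce the former. The latter calls for a nonperturbative determination of the chromoelectric correlator. Equations~(\ref{master})--(\ref{D2}) keep their form with dynamical quarks, where the adjoint self-energy is not known to high orders.

\end{document}
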